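# Limits on the influence of arbitrary environmental states on resonant tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the suppression of resonant tunneling by an Ohmic environment can be undone by the choice of its state. For coupling $g$, the largest transmission through a level of width $\Gamma$ is, within explicit factors independent of $\Gamma$, the ground state result at a reduced coupling $\delta$. Here $\delta$ is the distance from $g$ to the nearest even integer. The optimal exponent is therefore periodic in the coupling, and the orthogonality catastrophe can be evaded if and only if $g$ is even. We construct stationary states that attain the optimal exponent. At $g=2$ the state has a sharp line of weight at least $e^{-\pi/2}/2$. In an interferometer with two separate environments, entangled states can keep the visibility finite for arbitrarily long dwell times at couplings where every separable state loses it.

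## I. Introduction

An electron tunneling through a resonant level disturbs the oscillators to which the level is coupled, and the resonance is lowered and broadened. In the wide band limit the transmission is known exactly for a thermal environment [1,2]. Ao, Grundberg and Rammer [3] expressed it through a closed time path generating functional, and compared thermal states, classical noise, external fields and coherent states.

Later work has treated tunneling in nonclassical states of discrete modes [4,5], engineered states that reduce dephasing [6], and fermionic environments with prescribed nonequilibrium distributions [7–9]. These works calculate the influence of given states. We shall instead optimize over all states.

In the ground state of an Ohmic environment with coupling $g$, the orthogonality catastrophe [10] makes the height of a narrow resonance vanish as $\Gamma^{\min(g,1)}$. None of the states of Ref. [3] does better. We show that the optimum is of order $\Gamma^{\delta}$, with

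$$\delta=\min_{k=0,1,2,\dots}|g-2k|.$$

The precise statement is Eq. (24). To our knowledge this periodic law, and its counterpart for interference, have not been obtained before.

Sections II and III fix the model and express the transmission through an influence function. Section IV derives the constraints this function obeys in every state, and Section V evaluates it for two special states. The optimization is carried out in Section VI. Section VII treats interference, and Section VIII contains our conclusions.

## II. The model for studying arbitrary environmental states

We use the model of Ref. [3], with $\hbar=1$. A single electron passes through a level $\epsilon_c$, which is coupled to two wide band reservoirs with escape rates $\Gamma_l$, $\Gamma_r$ and $\Gamma=\Gamma_l+\Gamma_r$. The environment couples to the level through $a_c^\dagger a_cX$. In the interaction picture,

$$X(t)=\int_0^\infty d\omega\,\sqrt{\omega\rho(\omega)}\,\big[b(\omega)e^{-i\omega t}+b^\dagger(\omega)e^{i\omega t}\big].\tag{1}$$

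The spectral function of Ref. [3] is $J=4\omega\rho$. The family considered there is

$$\rho(\omega)=g\,(\omega/\omega_c)^{s-1}e^{-\omega/\omega_c},\qquad g=\eta/4 .\tag{2}$$

We set $\omega_c=1$. More generally, we call an integrable $\rho>0$ Ohmic with coupling $g>0$ if

$$S=\int_0^\infty \frac{d\omega}{\omega}\,\big|\rho(\omega)-g e^{-\omega}\big|<\infty .\tag{3}$$

For Eq. (2) with $s=1$ we have $S=0$.

The commutator of the environment variable does not depend on the state:

$$[X(t),X(t')]=2i\vartheta''(t-t'),\qquad \vartheta(t)=\int_0^\infty d\omega\,\rho(\omega)\frac{\sin\omega t}{\omega}.\tag{4}$$

For $\rho=ge^{-\omega}$ we have $\vartheta=g\arctan t$.

Our upper bounds use only Eq. (4), in exponentiated form, and the continuity of averages in time. The state may be non-Gaussian or nonstationary. Like a thermal state of a continuum, it may contain infinitely many quanta. Adding a classical field or classical noise to $X$ preserves Eq. (4) and counts as a change of state.

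Put $\varphi(t,t')=\int_{t'}^tX$ and $\Lambda=\int\rho\,d\omega$. Since the commutator is a number, the time ordered exponential of $-i\int_{t'}^t X$ is

$$U(t,t')=\exp\big[-i\varphi(t,t')-i\vartheta(t-t')+i\Lambda(t-t')\big].\tag{5}$$

After removing the polaron shift $\Lambda$, we obtain the influence function

$$K(t,t')=\big\langle e^{-i\varphi(t,t')}\big\rangle\,e^{-i\vartheta(t-t')}.\tag{6}$$

Its two factors are the correlation part and the retarded part of Ref. [3]. Only the first depends on the state.

## III. Transmission properties

Let the electron arrive from the left in a wave packet $u(t)$, with $\int|u|^2dt=1$, uncorrelated with the environment. Let the environment be in the state $\Psi$; mixed states follow by averaging. In the wide band limit the amplitude on the level is

$$\psi(t)=-i\sqrt{2\Gamma_l}\int_{-\infty}^t dt'\,e^{-i(\epsilon_c-i\Gamma)(t-t')}\,u(t')\,U(t,t')\Psi .$$

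The transmission probability is $2\Gamma_r\int\|\psi\|^2dt$. We use $U^\dagger(t,t_1)U(t,t_2)=U(t_1,t_2)$ and integrate over $t$. In units of the bare peak height $4\Gamma_l\Gamma_r/\Gamma^2$, the result is

$$\mathcal T=\frac{\Gamma}{2}\int_{-\infty}^\infty dt\,e^{-\Gamma|t|}\,C_+(t),\tag{7}$$

where, with $\tilde\epsilon_c=\epsilon_c-\Lambda$,

$$C_+(t)=e^{-i\tilde\epsilon_ct}\int dt'\,u^*(t'+t)\,u(t')\,K(t'+t,t').\tag{8}$$

In a stationary state $K$ depends only on the time difference. A long packet of energy $\epsilon$ then gives $C_+(t)=e^{i(\epsilon-\tilde\epsilon_c)t}K(t)$, and Eq. (7) becomes the total transmission coefficient of Ref. [3].

We denote by $\mathcal T^*(\Gamma)$ the supremum of $\mathcal T$ over all states and all packets.

## IV. Positivity of the influence function

### A. Pairs of distributions

Define $V_\pm(t)=\exp[i\varphi(t,0)\pm i\vartheta(t)]$. Equation (4) gives

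$$[\varphi(t,0),\varphi(t',0)]=2i\,[\vartheta(t)-\vartheta(t')-\vartheta(t-t')].$$

It follows that

$$K(t,t')=\langle V_+^\dagger(t)V_+(t')\rangle,\qquad K(t,t')\,e^{2i\vartheta(t-t')}=\langle V_-(t')V_-^\dagger(t)\rangle .\tag{9}$$

Both kernels are positive definite. Inserting them into Eq. (8) shows that $C_+$ and

$$C_-(t)=C_+(t)\,e^{2i\vartheta(t)}\tag{10}$$

are continuous positive definite functions, equal to one at $t=0$. By Bochner's theorem, $C_\pm(t)=\int e^{-i\omega t}d\nu_\pm(\omega)$ with probability measures $\nu_\pm$. Equation (7) becomes

$$\mathcal T=\int L_\Gamma\,d\nu_+,\qquad L_\Gamma(\omega)=\frac{\Gamma^2}{\Gamma^2+\omega^2}.\tag{11}$$

We call any two characteristic functions related by Eq. (10) a *pair with phase* $\vartheta$. This relation is the finite cutoff form of anyonic exchange, from which Safi has derived nonequilibrium fluctuation-dissipation relations [11].

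Pairs obey three rules.

1. Multiplication by $e^{i\epsilon t}$ translates both measures and preserves the phase.
2. Complex conjugation reflects both measures and reverses the phase.
3. The product of two pairs is a pair, and the phases add. If the measure $\nu_+$ of the second factor has weight $p$ at the origin, the corresponding measure of the product is at least $p$ times that of the first factor.

### B. Composition of environments

Products of pairs can be realized by states. Suppose that $\rho=\sum_j\rho_j-\sum_l\rho'_l$, with nonnegative terms. Take independent auxiliary oscillators and set

$$b(\omega)=\sum_j\sqrt{\rho_j/\rho}\;b_j(\omega)+\sum_l\sqrt{\rho'_l/\rho}\;b'^{\,\dagger}_l(\omega).\tag{12}$$

These operators are canonical; they are the output of beam splitters and a parametric amplifier. Put the primed oscillators in their ground state and each of the others in any stationary state. This defines a stationary state of the modes $b(\omega)$.

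Since $X$ is a sum of independent terms, $K$ is the product of the individual influence functions. Those of the primed oscillators are complex conjugated.

In particular, the positive and negative parts of a real function $r(\omega)$, both in the ground state, contribute the factor

$$K_r(t)=\exp\Big\{-\int_0^\infty\frac{d\omega}{\omega}\big[\,|r|(1-\cos\omega t)+i\,r\sin\omega t\,\big]\Big\}.\tag{13}$$

This is the characteristic function of a Poisson sum of jumps $\omega\,{\rm sgn}\,r(\omega)$ with intensity $|r|/\omega$. Its measure therefore has weight at least $\exp(-\int|r|\,d\omega/\omega)$ at the origin. The functions $(K_r,K_r^*)$ form a pair, whose phase is given by Eq. (4) with $r$ in place of $\rho$.

## V. The influence function for special environmental states

### A. Ground state and classical states

For $\rho=ge^{-\omega}$ the ground state gives $K=(1+it)^{-g}$. This is the Fourier transform of the gamma density

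$$P_g(\omega)=\frac{\omega^{g-1}e^{-\omega}}{\Gamma_E(g)},\qquad\omega>0,$$

where $\Gamma_E$ is Euler's function. The height of the resonance is

$$\Theta_g(\Gamma)=\max_\epsilon\;\Gamma\,{\rm Re}\int_0^\infty dt\,\frac{e^{(i\epsilon-\Gamma)t}}{(1+it)^{g}},\qquad \Theta_0=1 .\tag{14}$$

For $0\le g\le1$ it satisfies

$$\tfrac1{15}\,\Gamma^g\le\Theta_g(\Gamma)\le4\,\Gamma^g,\tag{15}$$

where the lower bound requires $\Gamma\le1$.

To obtain the lower bound, center the Lorentzian at $\omega=\Gamma$. It is then at least $1/2$ on $[0,2\Gamma]$, and this interval has weight at least $e^{-2}\Gamma^g$. For the upper bound, note that an interval of length $\ell$ has weight at most $\ell^g/\Gamma_E(1+g)$. Integration over the level sets of the Lorentzian gives

$$\Theta_g\le\frac{(2\Gamma)^g}{\Gamma_E(1+g)}\,\frac{\pi g/2}{\sin(\pi g/2)}\le4\Gamma^g .$$

For $g\ge1$ we have $P_g\le1$, and hence $\Theta_g\le\pi\Gamma$.

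A coherent displacement adds a real function to $X(t)$, and its effect can be absorbed in the phase of $u$. Every mixture of coherent states therefore obeys $\mathcal T\le\Theta_g$. This covers thermal states, coherent states, and any classical field or noise added to them.

### B. A spin-biased state

We now construct a stationary state with $g=2$ that has a sharp line. We represent the oscillators by the spin density of a chiral channel of fermions $c_E$, with spin $1/2$ and energy $E\in\mathbb R$:

$$X=\;:\!\int dE\,dE'\,e^{-|E-E'|/2}\;c_E^\dagger\sigma_zc_{E'}\!:\;.\tag{16}$$

Let $\Omega$ be the Fermi sea in which spin $+x$ is filled up to $\mu$ and spin $-x$ up to $-\mu$. Let $F$ project on the occupied one-particle states. We normalize the Hamiltonian of the channel by $H\Omega=0$.

We need two standard facts about the Fock space over $\Omega$ [12]. They apply to one-particle operators whose commutator with $F$ is Hilbert–Schmidt.

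* A unitary $h$ is implemented by a unitary $V$, unique up to a phase. If $M=FhF$ is invertible on the range of $F$, then $|\langle\Omega|V|\Omega\rangle|^2=\det M^\dagger M$.
* The normal ordered second quantization of a bounded self-adjoint operator generates the corresponding implementers. For commuting one-particle operators, the second quantizations satisfy Weyl relations whose commutator is its average in $\Omega$.

All kernels below decay exponentially in $|E-E'|$, so the Hilbert–Schmidt condition holds.

Since $\sigma_z$ flips the spin along $x$, counting particle-hole pairs gives

$$\langle X(t)X(0)\rangle=\int d\omega\,e^{-i\omega t-|\omega|}\,\big[(\omega+2\mu)_++(\omega-2\mu)_+\big],\tag{17}$$

where $y_+=\max(y,0)$. The bracket minus its value at $-\omega$ equals $2\omega$. Thus Eq. (4) holds with $\rho=2e^{-\omega}$ for every $\mu$, and $\Omega$ defines a stationary state of this Ohmic environment.

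#### 1. Reduction to an overlap

Fourier transform from $E$ to a conjugate variable $\tau$. The one-particle operator underlying $X(t)$ becomes multiplication by $p(\tau-t)\sigma_z$, with $p(\tau)=4/(1+4\tau^2)$.

Introduce the operator $\beta$ with kernel

$$\beta(E,E')=\delta(E-E')-\theta(E-E')\,e^{-(E-E')/2}.$$

It is multiplication by $\beta(\tau)=-e^{-2i\arctan2\tau}$, and is therefore unitary. It is the phase factor of a Lorentzian pulse of unit flux [13].

Let $h$ act as $\beta$ on spin $\uparrow$ and as $\beta^\dagger$ on spin $\downarrow$, and let $V$ implement $h$. The operator $h_t=e^{iEt}he^{-iEt}$ satisfies $\partial_th_t=ip(\tau-t)\sigma_zh_t$. Consequently $U(t,0)$ and $e^{iHt}V^\dagger e^{-iHt}V$ both implement $h_t^\dagger h_0$, and they differ by a phase.

Both $e^{-iHt}U(t,0)$ and $V^\dagger e^{-iHt}V$ are continuous one-parameter groups, so this phase is linear in $t$. Hence, for a real constant $\epsilon_0$,

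$$K(t)=e^{i\epsilon_0t}\,\langle V\Omega|e^{-iHt}|V\Omega\rangle .\tag{18}$$

Since $H\Omega=0$, the measure of $K$ contains a sharp line of weight at least $|\langle\Omega|V|\Omega\rangle|^2$.

#### 2. Evaluation of the overlap

Let $\mathcal L$ be the space of functions supported on $E<-\mu$, and let $\Pi$ project on it. Let $\mathcal M$ be the space of states with spin $+x$ and $|E|<\mu$. The range of $F$ is $\mathcal L_\uparrow\oplus\mathcal L_\downarrow\oplus\mathcal M$.

The kernel of $\beta$ shows that $\beta^\dagger$ maps $\mathcal L$ into itself, and that

$$(1-\Pi)\beta\,\Pi=-|v'\rangle\langle v| .$$

Here $v=e^{(E+\mu)/2}$ on $E<-\mu$ and $v'=e^{-(E+\mu)/2}$ on $E>-\mu$ are unit vectors. By unitarity, $\beta v=-v'$, and $\beta$ maps $\mathcal L\ominus v$ onto $\mathcal L$. Thus $h$ maps $(\mathcal L\ominus v)_\uparrow\oplus\mathcal L_\downarrow$ unitarily onto $\mathcal L_\uparrow\oplus(\mathcal L\ominus v)_\downarrow$. This block drops out of the determinant.

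The remaining block of $M$ maps $\mathbb Cv_\uparrow\oplus\mathcal M$ to $\mathbb Cv_\downarrow\oplus\mathcal M$. On $\mathcal M$ it acts as $(\beta+\beta^\dagger)/2$. In the variable $y=(E+\mu)/2\in(0,\mu)$ the block is

$$\begin{pmatrix}0&-\langle f_0|\\-|f_0\rangle&1-A\end{pmatrix},\qquad f_0(y)=e^{-y},\qquad A(y,y')=e^{-|y-y'|}.$$

Its determinant is $-\det(1-A)\,\langle f_0|f\rangle$, where $f=(1-A)^{-1}f_0$.

The function $G=Af=f-f_0$ satisfies

$$G-G''=2f,\qquad G'(0)=G(0),\qquad G'(\mu)=-G(\mu).$$

For $0<\mu<\pi/2$ the unique solution is

$$f(y)=\frac{\cos(\mu-y)+\sin(\mu-y)}{\cos\mu}.$$

It gives $\langle f_0|f\rangle=G(0)=\tan\mu$.

The derivative of $\ln\det(1-A)$ with respect to the endpoint $\mu$ is $-R(\mu,\mu)$, where $R=(1-A)^{-1}A$. By reflection symmetry,

$$R(\mu,\mu)=R(0,0)=f(0)=1+\tan\mu .$$

Hence $\det(1-A)=e^{-\mu}\cos\mu$, and

$$|\langle\Omega|V|\Omega\rangle|=e^{-\mu}\sin\mu .\tag{19}$$

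From now on we choose $\mu=\pi/4$. The sharp line then has weight at least

$$w=\tfrac12e^{-\pi/2}\approx0.104 .\tag{20}$$

At low frequencies the noise in Eq. (17) equals that of a thermal state with $k_BT=\mu$. The Gaussian formula of Ref. [3] would therefore add $2\pi\mu$ to the width of the resonance. The line stays sharp because the noise consists of phase steps of $2\pi$.

This mechanism has precedents in the Fermi edge problem. Dephasing vanishes at such phases [9], and integer charge transfer changes the edge exponents [14]. Here the transverse spin bias supplies the spin flip that removes the exponent altogether.

## VI. The best state of the environment

### A. Coupling $g\le1$

We first bound the transmission for any pair with phase $g\arctan t$, where $0<g\le1$. Multiply both functions by $e^{-\sigma^2t^2/2}$, so that $\nu_\pm$ have smooth densities $n_\pm$. We let $\sigma\to0$ at the end.

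Equation (10) now reads

$$(1+it)^gC_+(t)=(1-it)^gC_-(t).\tag{21}$$

For $g<1$ we use the representation

$$(1\pm it)^g=1+\int_0^\infty(1-e^{\mp ity})\,q(y)\,dy,\qquad q(y)=\frac{g\,e^{-y}y^{-1-g}}{\Gamma_E(1-g)}>0 .$$

The common value in Eq. (21) is then the Fourier transform of a real integrable function $m$. With either choice of sign,

$$m(\omega)=n_\pm(\omega)+\int_0^\infty\big[n_\pm(\omega)-n_\pm(\omega\mp y)\big]\,q(y)\,dy .$$

Using the upper sign on a left half line, and the lower sign on a right half line, we find

$$\int_{-\infty}^xm=\nu_+(-\infty,x)+\int_0^\infty\nu_+(x-y,x)\,q(y)\,dy\ \ge0,$$

$$\int_x^{\infty}m=\nu_-(x,\infty)+\int_0^\infty\nu_-(x,x+y)\,q(y)\,dy\ \ge0 .$$

For $g=1$ we have $m=n_\pm\pm dn_\pm/d\omega$, and the same two inequalities hold. Since $\int m=1$, it follows that

$$\int_I m\le1\quad\text{for every interval }I.\tag{22}$$

The function $m$ is the continuum analogue of the quasi-probability of Ref. [4], and it can be negative. Equation (22) plays the role of the Pauli principle. A related fact is that chiral vertex operators are bounded for $g\le1$ [15].

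By Eq. (21), $n_+=P_g*m$. Therefore $\mathcal T=\int Qm$, where

$$Q(x)=\int L_\Gamma(x+y)P_g(y)\,dy$$

is the reflected ground state line shape, with maximum $\Theta_g$.

The function $Q/\pi\Gamma$ is the density of the difference of independent Cauchy and gamma variables. Both laws are self-decomposable, and hence so is their difference. Yamazato's theorem states that every self-decomposable law is unimodal [16]. The sets $\{Q>z\}$ are thus intervals, and Eq. (22) gives

$$\mathcal T=\int_0^{\Theta_g}dz\int_{Q>z}m\;\le\;\Theta_g(\Gamma).\tag{23}$$

### B. Arbitrary coupling

Write $g=2k\pm\delta$, with an integer $k\ge0$ and $0\le\delta\le1$. We reduce the problem to Eq. (23) by attaching auxiliary environments. Multiplying by an independent vertex operator to change the exponent is a device used by Rehren [15]. The factor we attach has a sharp line, so it costs only a constant.

*Upper bound.* Start from any pair with the phase $\vartheta$ of Eq. (4), and perform three operations.

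1. Multiply by the pair of Eq. (13) with $r=ge^{-\omega}-\rho$. The phase becomes $g\arctan t$. The factor has weight at least $e^{-S}$ at the origin.
2. Multiply $k$ times by the complex conjugate of the spin-biased pair, translated so that its sharp line lies at the origin. The phase becomes $(g-2k)\arctan t$. Each factor has weight at least $w$ at the origin.
3. If $g-2k<0$, take the complex conjugate. This does not change Eq. (11), since $L_\Gamma$ is even.

The resulting pair has phase $\delta\arctan t$. By the product rule of Section IV, its transmission is at least $e^{-S}w^k\mathcal T$. By Eq. (23) it is at most $\Theta_\delta$; for $\delta=0$ this last bound is trivial. Hence $\mathcal T\le e^Sw^{-k}\Theta_\delta$.

*Lower bound.* Decompose

$$\rho=k\cdot2e^{-\omega}\pm\delta e^{-\omega}+(\rho-ge^{-\omega})$$

and apply Eq. (12). Put the first $k$ components in the spin-biased state and the others in the ground state.

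The measure of $K$ then dominates $e^{-S}w^k$ times a translate of $P_\delta$ or of its reflection. Here $P_0$ means a unit point mass. Tuning the incident energy to the maximum gives $\mathcal T\ge e^{-S}w^k\Theta_\delta$.

We have proved the main result. **For every Ohmic environment and every $\Gamma>0$,**

$$\boxed{\;e^{-S}\,w^{k}\,\Theta_\delta(\Gamma)\;\le\;\mathcal T^*(\Gamma)\;\le\;e^{S}\,w^{-k}\,\Theta_\delta(\Gamma).\;}\tag{24}$$

**The upper bound holds for all states and all packets. The lower bound is reached with monochromatic electrons and a single stationary state, independent of $\Gamma$.**

By Eq. (15), $\mathcal T^*$ is of order $(\Gamma/\omega_c)^\delta$ for $\Gamma\le\omega_c$. For the Ohmic spectral function of Ref. [3], where $S=0$, the consequences are as follows.

* For $\eta\le4$ the two bounds coincide. The ground state is exactly optimal at every $\Gamma$.
* For $\eta>4$, unless $\eta/4$ is an odd integer, the optimum exceeds that of every classical state by a factor that diverges as $\Gamma\to0$. At $\eta=10$, the strong coupling example of Ref. [3], the peak is raised from order $\Gamma/\omega_c$ to order $(\Gamma/\omega_c)^{1/2}$.
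* For $\eta=8k$ the peak is at least $w^k$, however narrow the level is.

An arithmetic dependence on the coupling is also known for a beam splitter whose environment is prepared in a grid state [17].

### C. Non-Ohmic environments

For $s>1$ in Eq. (2), the ground state already has a sharp line, of weight $\exp(-\int\rho\,d\omega/\omega)$.

For $0<s<1$ no state has one. To see this, note that

$$\vartheta''(t)=-g\,\Gamma_E(1+s)\,\frac{\sin[(1+s)\arctan t]}{(1+t^2)^{(1+s)/2}} .$$

On an interval $1\le t\le t_1$ we therefore have $|\vartheta''|\ge{\rm const}\cdot t_1^{-1-s}$.

Van der Corput's lemma [18] bounds $|\int e^{i\Phi}dt|$ by $8\lambda^{-1/2}$ on any interval where $|\Phi''|\ge\lambda$. Hence, uniformly in $\omega$,

$$I(t_1,\omega)=\int_0^{t_1}e^{-i\omega t-2i\vartheta(t)}dt\quad\text{obeys}\quad|I|\le1+{\rm const}\cdot t_1^{(1+s)/2}.$$

We insert $C_+=C_-e^{-2i\vartheta}$ into Eq. (7) and integrate by parts. For $\Gamma\le1$ this gives

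$$\mathcal T=\Gamma^2\,{\rm Re}\int d\nu_-(\omega)\int_0^\infty dt_1\,e^{-\Gamma t_1}I(t_1,\omega)\;\le\;{\rm const}\cdot\Gamma^{(1-s)/2},\tag{25}$$

with a constant independent of the state.

Within the whole family (2), therefore, **$\mathcal T^*$ stays bounded away from zero as $\Gamma\to0$ if and only if $s>1$, or $s=1$ and $\eta$ is a multiple of 8.**

## VII. Suppression of quantum interference

Consider the two-arm arrangement of Ref. [3]. The levels $j=1,2$ have the same width $\Gamma$ and are coupled to separate environments with $\rho_j=g_je^{-\omega}$. As in that work, we keep only propagation through one arm or the other. This is exact when each level has its own incoming and outgoing channel.

We allow any stationary joint state of the two environments. Correlations between local environments are known to be able to protect coherence [19], and we shall determine by how much.

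Let electrons be injected at a steady rate with a flat energy distribution, so that the average of $u(t)u^*(t')$ is proportional to $\delta(t-t')$. The two direct contributions are then independent of the environment, because the operators $U_j$ are unitary. For balanced arms and Aharonov–Bohm phase $\phi$, the current is proportional to $1+{\rm Re}(e^{i\phi}\mathcal V)$, where

$$\mathcal V=2\Gamma\int_0^\infty dt\,e^{-2\Gamma t-i(\epsilon_1-\epsilon_2)t}\,\big\langle U_2^\dagger(t,0)U_1(t,0)\big\rangle .\tag{26}$$

The visibility is $|\mathcal V|$.

We need one more estimate. The identity

$$(1+y^2)^{-1/2}=\frac2\pi\int_0^\infty \frac{dz}{1+z^2+y^2}$$

expresses $2\Gamma/|2\Gamma+i\omega|$ as an average of Lorentzians of width $2\Gamma\sqrt{1+z^2}$. The upper bound in Eq. (24) was proved for all pairs. Together with Eq. (15) and $L_\Gamma\le1$, it gives, as $\Gamma\to0$,

$$\int\frac{2\Gamma\,d\nu_+(\omega)}{|2\Gamma+i\omega|}=\begin{cases}O(\Gamma^\delta),&\delta<1,\\ O(\Gamma\ln(1/\Gamma)),&\delta=1.\end{cases}\tag{27}$$

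These estimates are uniform over all pairs with the given phase.

### A. Separable states

In a separable state, the average in Eq. (26) is a mixture of kernels $K_1K_2^*$, apart from the polaron shifts. By Eq. (9), both $K_1K_2^*$ and $K_1e^{2i\vartheta_1}K_2^*$ are positive definite. The mixture is therefore the first member of a pair with phase $\vartheta_1$, and

$$\mathcal V=\int\frac{2\Gamma\,d\nu_+(\omega)}{2\Gamma+i\omega}.$$

The same argument applies with the arms interchanged. If $\delta_j$ is the distance from $g_j$ to the even integers, Eq. (27) gives

$$|\mathcal V|=O\big(\Gamma^{\max(\delta_1,\delta_2)}\ln(1/\Gamma)\big).\tag{28}$$

A separable state can thus retain a finite visibility only if both couplings are even.

### B. Arbitrary joint states

The difference $X_d=X_1-X_2$ obeys Eq. (4) with coupling $g_1+g_2$. It commutes at all times with $g_2X_1+g_1X_2$. Any stationary state of $X_d$ can therefore be realized, by leaving this second combination in its ground state.

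Let $K_d$ be the influence function of $X_d$. Equation (5) gives

$$\langle U_2^\dagger U_1\rangle=e^{i(\Lambda_1-\Lambda_2)t}\,K_d(t)\,e^{2i\vartheta_2(t)} .$$

For $t>0$ we have $|e^{2i\vartheta_2(t)}-e^{i\pi g_2}|\le2g_2\arctan(1/t)$. Hence, uniformly in the state,

$$\mathcal V=e^{i\pi g_2}\int\frac{2\Gamma\,d\nu_d(\omega)}{2\Gamma+i\omega}+O\big(\Gamma\ln(1/\Gamma)\big),\tag{29}$$

where $\nu_d$ is the measure of $K_d$, translated by the detuning of the two levels.

The modulus of the integral is bounded by Eq. (27). Its real part is the transmission (11) at width $2\Gamma$, which can be made to reach the lower bound in Eq. (24).

Let $\delta_{12}$ be the distance from $g_1+g_2$ to the even integers. **For $\delta_{12}<1$, the largest visibility over all stationary joint states and detunings is of exact order $\Gamma^{\delta_{12}}$.** For $\delta_{12}=1$ it is $O(\Gamma\ln(1/\Gamma))$. It stays finite as $\Gamma\to0$ if and only if $g_1+g_2$ is even.

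As an example, take $\eta=4$ in each arm, so that $g_1=g_2=1$. Neither arm has a sharp line in any state, and every separable state has visibility $O(\Gamma\ln(1/\Gamma))$. Putting $X_d$ in the spin-biased state gives a limiting visibility of at least $w\approx0.104$. The loss of interference found in Ref. [3] for independent thermal environments can thus be prevented by entangling them.

## VIII. Summary and conclusion

We have bounded the influence of an Ohmic environment on resonant tunneling over all its states. The state-independent commutator forces the influence function to satisfy two positivity conditions. At $g=2$ these conditions allow a sharp line, and an exactly solvable spin-biased state realizes it.

Attaching copies of this state, or of its complex conjugate, shifts the coupling by even integers at constant cost. This yields the two-sided bound (24) and its periodic exponent. In a two-arm interferometer the same law holds for the sum of the couplings, and entanglement is needed for a finite visibility when the sum is even but the individual couplings are not.

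The results concern the single-electron, wide band model of Ref. [3]. For $g>1$ the exponents are optimal, but we do not claim that the factors $w^{\pm k}$ are. We have not shown that the sub-Ohmic exponent in Eq. (25) is optimal.
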